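# The potential function of a link diagram is a Chern–Simons integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoon showed that the critical points of a dilogarithmic potential function on a link diagram give PSL(2,ℂ)-representations, and he expressed the complex volumes of Dehn fillings through its critical values. We give a short proof directly from the Chern–Simons integral, with no triangulations, Ptolemy coordinates, Bloch groups or five-term relation. Every non-degenerate point, critical or not, defines a flat bundle on the link exterior with its regions drilled out. These points form a connected set, so it suffices to compare two derivatives and take one limit. The proof also gives a linking-number term that is missing from the original formula.

## 1. The theorem

Write $G=\mathrm{PSL}(2,\mathbb C)$ and $i=\sqrt{-1}$. Let $L=L_1\cup\dots\cup L_h\subset S^3$ be an oriented link with exterior $M$, right-handed meridians $\mu_k$ and canonical longitudes $\lambda_k$. Let $\mathrm{lk}_{kk'}$ be the linking numbers, with $\mathrm{lk}_{kk}=0$. As in [Y1], fix a diagram with $n$ regions and $n-2\ge1$ crossings, that is, a connected diagram. Assign variables $w_j\in\mathbb C^*$ to the regions and $m_k\in\mathbb C^*$ to the components.

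Draw a crossing of sign $\varepsilon$ with both strands pointing south. For $\varepsilon=1$ the over-strand runs from northeast to southwest. Call the south and north variables $w_{00}$ and $w_{11}$. Let $w_{10}$ lie across the over-strand from $w_{00}$, and $w_{01}$ across the under-strand. Put $u=m_{\rm over}^{\varepsilon}$, $v=m_{\rm under}^{\varepsilon}$, and

$$z_1=\frac{w_{10}}{uw_{00}},\quad z_2=\frac{w_{01}}{vw_{00}},\quad z_3=\frac{w_{11}}{uw_{01}},\quad z_4=\frac{w_{11}}{vw_{10}},\quad z_5=\frac{w_{00}w_{11}}{w_{01}w_{10}},$$

$$V=\mathrm{Li}_2(z_1)+\mathrm{Li}_2(z_2)-\mathrm{Li}_2(z_3)-\mathrm{Li}_2(z_4)+\mathrm{Li}_2(z_5)-\frac{\pi^2}{6}+\log z_1\log z_2 .$$

Yoon's *potential function* is $W=\sum\varepsilon V$, summed over the crossings. Any branches may be used. A point $(w,m)$ is *non-degenerate* if $z_1,\dots,z_5\neq1$ at every crossing. It is a *solution* if $\exp(w_j\,\partial W/\partial w_j)=1$ for all $j$.

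For $\kappa\in(\mathbb Q\cup\{\infty\})^h$, let $M_\kappa$ be the Dehn filling with slopes $\kappa_k=r_k/s_k$ in lowest terms. The value $\infty$ means that the torus is not filled.

**Theorem.**

**(a)** *A non-degenerate solution determines, up to conjugation, a representation $\rho_{w,m}:\pi_1M\to G$ together with a common eigenline $\ell_k$ of $\rho_{w,m}(\mu_k)$ and $\rho_{w,m}(\lambda_k)$ for each $k$. The element $\rho_{w,m}(\mu_k)$ is nontrivial and has eigenvalue $\pm m_k$ on $\ell_k$.*

**(b)** *Every representation $\pi_1M\to G$ that lifts to $\mathrm{SL}(2,\mathbb C)$ and is nontrivial on all meridians is conjugate to some $\rho_{w,m}$. Either eigenvalue of each lifted meridian can be taken as $m_k$, and $\ell_k$ is then its eigenline.*

**(c)** *Suppose $\rho=\rho_{w,m}$ factors through $\pi_1M_\kappa$ and is boundary-parabolic on the unfilled tori. Let $\pm l_k$ be the eigenvalue of $\rho(\lambda_k)$ on $\ell_k$. Choose $\hat m_k\equiv\log m_k$ and $\hat l_k\equiv\log l_k$ modulo $\pi i\mathbb Z$, with $r_k\hat m_k+s_k\hat l_k=0$ on filled tori and $\hat m_k=\hat l_k=0$ on the others. Put*

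$$W_0=W-\sum_j w_j\frac{\partial W}{\partial w_j}\log w_j-\sum_{\kappa_k\ne\infty}\Big(m_k\frac{\partial W}{\partial m_k}\,\hat m_k-\frac{r_k}{s_k}\,\hat m_k^2\Big).$$

*Then*

$$i\big(\mathrm{Vol}(\rho)+i\,\mathrm{CS}(\rho)\big)\equiv W_0+2\sum_{k<k'}\mathrm{lk}_{kk'}\,\hat m_k\hat m_{k'}\pmod{\pi^2\mathbb Z}.\tag{1}$$

These are Theorems 1.1–1.3 of [Y1], with one correction: the last sum in (1) is absent there. That sum vanishes whenever the filled components have pairwise linking number zero, which covers all knots and both examples in [Y1]. In general it cannot be omitted, as §5 shows.

### Previous proofs

The boundary-parabolic case is due to Cho and Murakami [CM] and Cho [C1, C2]. Yoon's proof of the general case places five ideal tetrahedra at each crossing. It applies his deformed Ptolemy coordinates and volume formula [Y2], which build on Neumann's simplicial formula [N] and on Zickert [Zi]. It then sorts the resulting sum into five families of terms and evaluates each family.

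McPhail-Snyder later gave another diagrammatic formula for Dehn fillings [MS1], and a direct passage from Wirtinger generators to octahedral coordinates [MS2]. His volume formula also rests on Neumann's. Marché [Ma] reproved Neumann's formula for liftable representations without group homology, using flattened tetrahedra, a connection on each, and the five-term relation. Freed and Neitzke [FN] derive such formulas by abelianization. Every earlier proof of (c) or its variants that I know passes through a simplicial formula.

### What is new

We identify $W$, up to explicit boundary terms, with a Chern–Simons integral at *every* non-degenerate point (Proposition 4). This removes both the simplicial formula and the work of matching it to $W$. Parts (a) and (b) come from the same construction.

The inputs are elementary topology, two standard identities for the Chern–Simons form, and Riemann's bilinear relation. About $\mathrm{Li}_2$ we use only its derivative, its monodromy, and its limit $\pi^2/6$ at $1$ [Za].

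Several ideas are borrowed:

- Computing Chern–Simons invariants by their boundary variation is the method of Kirk and Klassen [KK]. Lemma 2 is a variant of [Ma, §2].
- Writing $w_j$ as a determinant of generic vectors comes from [IK, C2, Y1].
- The relation between meridian derivatives and longitudes goes back to [NZ]; see also [S].
- Drilling out edges to explain the symplectic structure of gluing equations appears in [DV].

## 2. The Chern–Simons integral

Locally we view a flat $G$-bundle $P$ as a flat $\mathbb C^2$-bundle, defined up to sign, with a parallel determinant form $\langle\ ,\ \rangle$. A *line* is a section of the associated $\mathbb{CP}^1$-bundle. A *frame* is a pair $f=\pm(f_1,f_2)$ with $\langle f_1,f_2\rangle=1$, and its connection form $A$ is given by $\nabla f=fA$. The holonomy $\rho(\gamma)$ is the inverse of parallel transport along $\gamma$. Corners of manifolds are rounded without comment.

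For $P$ over a compact oriented 3-manifold $K$, and a frame $f$ over $\partial K$, put

$$S(P,f)=\frac12\int_K cs(A)\in\mathbb C/\pi^2\mathbb Z,\qquad cs(A)=\mathrm{tr}\big(A\wedge dA+\tfrac23A^3\big).$$

To define $A$ over $K$, embed $G$ in $\mathrm{SL}(3,\mathbb C)$ by the adjoint representation and extend $f$ as a section of the $\mathrm{SL}(3,\mathbb C)$-bundle. This is possible, also in one-parameter families, because $\mathrm{SL}(3,\mathbb C)$ is 2-connected. Here $\mathrm{tr}$ is one quarter of the $3\times3$ trace, so it gives the usual trace form on $\mathfrak{sl}_2$.

We use two standard identities [F]. For a path of flat connections, and for a gauge transformation $A^g=g^{-1}Ag+g^{-1}dg$,

$$\tfrac{d}{dt}cs(A)=-d\,\mathrm{tr}(A\wedge\dot A),\tag{2}$$

$$cs(A^g)=cs(A)+d\,\mathrm{tr}(A\wedge dg\,g^{-1})-\tfrac13\mathrm{tr}(g^{-1}dg)^3.\tag{3}$$

The periods of $\frac16\mathrm{tr}(g^{-1}dg)^3$ lie in $\pi^2\mathbb Z$, so $S$ is well defined.

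For closed $K$, the invariant $i(\mathrm{Vol}+i\,\mathrm{CS})$ is by definition $S$ (see [GTZ] for the normalization). For a boundary-parabolic representation it is $S(P,f)$, where $f$ makes $A$ strictly upper triangular on $\partial K$. In §6 we check that this agrees with the homological definition.

Let $B$ be a closed oriented surface or a handlebody, carrying a flat bundle. A *marking* is a cover $B=B_+\cup B_-$ by compact codimension-zero submanifolds, with a parallel line $p$ on $B_+$ and a parallel line $q$ on $B_-$ that are distinct on the overlap. A frame is *adapted* if $f_1\in p$ on $B_+$ and $f_2\in q$ on $B_-$.

In an adapted frame, $A$ is upper triangular on $B_+$ and lower triangular on $B_-$. Put $\alpha=A_{11}$. Flatness gives

$$d\alpha=0,\qquad cs(A)=-\tfrac13\mathrm{tr}A^3=0.\tag{4}$$

Write $\alpha(\gamma)=\oint_\gamma\alpha$. For a loop $\gamma$ in $B_+$, the eigenvalue of $\rho(\gamma)$ on $p$ is $\pm e^{\alpha(\gamma)}$.

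**Lemma 1.** *Adapted frames exist, also in one-parameter families. Changing the adapted frame adds to $\alpha$ a closed form with periods in $\pi i\mathbb Z$, and every such form occurs.*

*Proof.* Since $\mathbb{CP}^1$ minus a point is contractible, $p$ and $q$ extend to smooth, everywhere distinct lines on $B$. The frames along these lines form a principal $\mathbb C^*$-bundle on which $\alpha$ is a flat connection. This bundle is trivial because $H^2(B;\mathbb Z)$ is torsion-free. The construction works with a parameter in $[0,1]$.

Two adapted frames differ by a map $g$ that is upper triangular on $B_+$ and lower triangular on $B_-$. This adds $d\log g_{11}$ to $\alpha$, and $g_{11}:B\to\mathbb C^*/\pm1$ is arbitrary. ∎

**Lemma 2.** *Suppose $\partial K$ is marked and all frames are adapted.*

1. *Along a smooth path of flat bundles, markings and frames, $\dot S=-\int_{\partial K}\alpha\wedge\dot\alpha$.*
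2. *For a fixed marked bundle, $S(P,f')-S(P,f)=\int_{\partial K}\alpha\wedge\alpha'$.*

*Proof.* The first statement follows from (2) and Stokes' theorem, since $\mathrm{tr}(A\wedge\dot A)=2\alpha\wedge\dot\alpha$ on $\partial K$.

For the second, write $f'=fg$. Scaling the off-diagonal entries of $g$ to zero keeps $\alpha'$ fixed, so by the first statement we may assume that $g$ is diagonal. Extend $g$ to $K\to\mathrm{SL}(3,\mathbb C)$ and apply (3). The exact term contributes $\int\alpha\wedge(\alpha'-\alpha)=\int\alpha\wedge\alpha'$. The cycle $g(\partial K)$ bounds in the diagonal group $\mathbb C^*$, on which the cubic form vanishes. Hence the cubic term contributes a period. ∎

## 3. A flat bundle for every non-degenerate point

### 3.1 The derivatives of $V$

At a crossing, for $a,b\in\{0,1\}$, put

$$X_b=uw_{0b}-w_{1b},\qquad Y_a=vw_{a0}-w_{a1},\qquad \Delta=w_{01}w_{10}-w_{00}w_{11}.$$

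The numbers $1-z_1,\dots,1-z_5$ are

$$\frac{X_0}{uw_{00}},\quad\frac{Y_0}{vw_{00}},\quad\frac{X_1}{uw_{01}},\quad\frac{Y_1}{vw_{10}},\quad\frac{\Delta}{w_{01}w_{10}}.$$

So non-degeneracy means that all $X_b$, $Y_a$ and $\Delta$ are nonzero. From $d\,\mathrm{Li}_2(z)=-\log(1-z)\,d\log z$ we get

$$e^{w_{ab}\,\partial V/\partial w_{ab}}=\Big(\frac{X_bY_a}{u^av^b\Delta}\Big)^{(-1)^{a+b}},\qquad e^{u\,\partial V/\partial u}=v\frac{X_0}{X_1},\qquad e^{v\,\partial V/\partial v}=u\frac{Y_0}{Y_1}.\tag{5}$$

### 3.2 The drilled exterior

Write $S^3$ as $S^2\times[-1,1]$ together with an upper and a lower ball. Let $F\subset S^2$ be a regular neighbourhood of the diagram. Its oriented boundary consists of one circle $\gamma_j$ for each region. Remove an open tubular neighbourhood of $L$ from $F\times[-1,1]$, and call the result $N$.

Then $M=N\cup Z$, where the handlebody $Z$ consists of the two balls and $n$ vertical columns, one through each region. Let $Z_+$ be the upper ball together with all columns, and $Z_-$ the lower ball together with all columns. Both are balls. The boundary of $N$ consists of the $h$ tori and the surface $\Sigma=\partial Z$ of genus $n-1$. Put $\Sigma_\pm=\Sigma\cap Z_\pm$.

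Cut $F$ across every edge of the diagram. This cuts $N$ into *blocks*, one for each crossing, along *walls*, each a vertical rectangle with one hole. Place $L$ at height $0$ at the walls, with over-strands arching above that level and under-strands below. The level $0$ of a block, its *floor*, is then a disc. It has four corners $ab$, labelled like the variables $w_{ab}$.

The fundamental group of a block is free on two loops based on the floor. One passes above the over-strand from the side $a=0$ to the side $a=1$. The other passes below the under-strand from $b=0$ to $b=1$. A right-handed meridian passes above its strand from left to right, so each loop is the $\varepsilon$-th power of the meridian of its strand.

### 3.3 The bundle on a block

A flat $\mathrm{SL}(2,\mathbb C)$-bundle on a block, trivialized on the floor, is given by the transports $g,g'$ along these two loops. A parallel section $p$ over the block's part of $\Sigma_+$ has a value $p_a$ at the corner $ab$, with $p_1=gp_0$. Likewise a parallel section $q$ over its part of $\Sigma_-$ has values $q_b$, with $q_1=g'q_0$. We also write $p,q$ for the lines they span. We require

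$$\langle p_a,q_b\rangle=w_{ab},\qquad \mathrm{tr}\,g=u+u^{-1},\qquad\mathrm{tr}\,g'=v+v^{-1},\tag{6}$$

with ordinary $2\times2$ traces. The first condition implies

$$\langle p_0,p_1\rangle\langle q_0,q_1\rangle=-\Delta.\tag{7}$$

For non-degenerate $(w,m)$, such data exist and are unique up to isomorphism and rescaling $(p,q)\mapsto(cp,c^{-1}q)$. Indeed, by (7) we may normalize $p_0,p_1$ to be the standard basis. Then (6) determines $q_0,q_1$, which also form a basis. Finally $g$ is determined by $gp_0=p_1$ and the Cayley–Hamilton relation $gp_1=(u+u^{-1})p_1-p_0$, and likewise $g'$.

Put $x=up_0-p_1$ and $y=vq_0-q_1$. Then

$$gx=u^{-1}x,\quad g'y=v^{-1}y,\quad\langle x,q_b\rangle=X_b,\quad\langle p_a,y\rangle=Y_a,\quad\langle p_a,x\rangle\langle y,q_b\rangle=u^av^b\Delta.\tag{8}$$

So $x$ and $y$ span parallel lines, both denoted $\ell$, over the tubes around the two strands. Transport along $\mu_k$ acts on $\ell$ by $m_k^{-1}$. By (8), the three lines $p,q,\ell$ are distinct on each side of the hole in each wall.

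### 3.4 Gluing the blocks

Consider a wall of $L_k$, with region $j$ on the left and region $j'$ on the right. Let $T$ be the transport along $\mu_k$, based on the left. There $\langle p,q\rangle=w_j$ and $\langle Tp,q\rangle=w_{j'}$.

Choose a basis along the lines $p,q$ whose sum spans $\ell$. In this basis $T_{11}=w_{j'}/w_j$, the trace of $T$ is $m_k+m_k^{-1}$, and both row sums are $m_k^{-1}$. These conditions determine $T$, and they are the same for the two blocks that meet at the wall.

Hence there is a unique isomorphism of flat $G$-bundles over the wall matching the three lines. It sends the vectors $(p,q)$ to $(cp,c^{-1}q)$ for some $c$.

Gluing gives a flat $G$-bundle $P_{w,m}$ on $N$ that depends smoothly on $(w,m)$. Its boundary is marked: $B_+$ is $\Sigma_+$ with the line $p$ together with the tori with the line $\ell$, and $B_-$ is $\Sigma_-$ with the line $q$.

**Lemma 3.** *Let $\beta$ be the outer boundary of a wall, oriented to run along the top from region $j$ to region $j'$. For every adapted frame on $\partial N$,*

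$$e^{\alpha(\mu_k)}=\pm m_k,\qquad e^{\alpha(\beta)}=\pm\frac{w_j}{w_{j'}},$$

$$e^{-2\alpha(\gamma_j)}=\exp\Big(w_j\frac{\partial W}{\partial w_j}\Big),\qquad e^{-2\alpha(\lambda_k)}\prod_{k'}m_{k'}^{2\,\mathrm{lk}_{kk'}}=\exp\Big(m_k\frac{\partial W}{\partial m_k}\Big).$$

*Proof.* The formula for $\mu_k$ follows from §3.3.

*The loop $\beta$.* Write $p=\pm e^{-\phi}f_1$ on its upper half and $q=\pm e^{\psi}f_2$ on its lower half. Since $p$ and $q$ are parallel, $d\phi=\alpha$ and $d\psi=\alpha$. So $\alpha(\beta)$ is the value of $\psi-\phi$ at region $j$ minus its value at region $j'$. Now use $e^{\psi-\phi}=\pm\langle p,q\rangle$.

*The loop $\gamma_j$.* Put $z(e)=\langle e,q\rangle/\langle p,e\rangle$. At a wall, use the coordinate $z/z(\ell)$ on the fibre $\mathbb{CP}^1$. It sends $p,q,\ell$ to $\infty,0,1$, so the gluing preserves it. On passing the corner $ab$ from a wall of the over-strand to a wall of the under-strand, this coordinate is multiplied by

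$$\frac{z(x)}{z(y)}=\frac{X_bY_a}{u^av^b\Delta}.$$

The circle $\gamma_j$ runs counterclockwise about each crossing, so it passes the corner in this direction exactly when $\varepsilon(-1)^{a+b}=1$. By (5), transport around $\gamma_j$ is therefore

$$z\mapsto\exp(w_j\,\partial W/\partial w_j)\,z.\tag{9}$$

In an adapted frame $A=\mathrm{diag}(\alpha,-\alpha)$ along $\gamma_j$, so the same transport is $z\mapsto e^{-2\alpha(\gamma_j)}z$.

*The loop $\lambda_k$.* Transport a vector $e\in\ell$ along the floors, just to the left of $L_k$. This path is the blackboard longitude $\lambda_k+\omega\mu_k$, where $\omega$ is the writhe of $L_k$. At each wall record the number $\langle p,e\rangle\langle e,q\rangle$, which the gluing preserves.

Along an over-strand, $a$ is fixed and $b$ goes from $1$ to $0$, so by (8) this number is multiplied by $X_0/X_1$. Along an under-strand it is multiplied by $Y_0/Y_1$. The number is quadratic in $e$, so the product of all these factors is $e^{-2\alpha(\lambda_k)}m_k^{-2\omega}$.

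On the other hand, $m_k\,\partial W/\partial m_k$ is the sum of $u\,\partial V/\partial u$ over the over-passes of $L_k$ and of $v\,\partial V/\partial v$ over its under-passes. By (5), its exponential is the same product, times a factor $m_{k'}^{\varepsilon}$ for each passage across a strand of a component $L_{k'}$. These extra factors multiply to $m_k^{2\omega}\prod_{k'}m_{k'}^{2\,\mathrm{lk}_{kk'}}$. ∎

### 3.5 Proof of (a) and (b)

**(a)** The manifold $M$ is obtained from $N$ by attaching 2-handles along the $\gamma_j$ and then two balls. By (9), the flat bundle $P_{w,m}$ extends over $M$ exactly when $(w,m)$ is a solution. Let $\rho_{w,m}$ be the holonomy of the extension, and let $\ell_k$ be the line $\ell$ on the $k$-th torus. The meridians act nontrivially by (7). ∎

**(b)** Take the flat $\mathrm{SL}(2,\mathbb C)$-bundle of a lift, and choose an eigenvalue $m_k$ of each meridian. Choose parallel sections $p$ over the ball $Z_+$ and $q$ over the ball $Z_-$. Let $w_j$ be the value of $\langle p,q\rangle$ on the $j$-th column. Then (6) holds in every block, and hence so do (7) and (8).

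Since $g,g'\neq\pm I$, for generic $p$ and $q$ all $w_j$ are nonzero and no $p_a$ or $q_b$ is an eigenvector of $g$ or $g'$. Then $\Delta\ne0$ by (7), so $x$ and $y$ are nonzero eigenvectors. Therefore $X_b,Y_a\neq0$ by (8), and $(w,m)$ is non-degenerate.

The lines $p,q,\ell$ agree across the walls, $\ell$ being the unique $m_k$-eigenline of the meridian. By the uniqueness in §§3.3–3.4, the associated $G$-bundle restricts to $P_{w,m}$ on $N$. It extends over $M$, so $(w,m)$ is a solution with the given holonomy. ∎

## 4. Proof of the volume formula

### 4.1 Coordinates on the boundary

For each $j<n$, choose a chain of adjacent regions from $j$ to $n$. Let $\beta_j$ be the sum of the corresponding wall boundaries $\beta$, and put $\beta_n=0$.

Orient $\partial N$ as the boundary of $N$. Distinct walls are disjoint, and so are the $\gamma_j$. For $j,j'<n$ we have $\gamma_j\cdot\beta_{j'}=\delta_{jj'}$, and on the tori $\lambda_k\cdot\mu_k=1$. So the pairs $(\gamma_j,\beta_j)$ for $j<n$ and $(\lambda_k,\mu_k)$ form a symplectic basis of $H_1(\partial N)$.

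List the variables $(w,m)$ as $\zeta_1,\dots,\zeta_{n+h}$, and write $W_\nu=\zeta_\nu\,\partial W/\partial\zeta_\nu$ for $1\le\nu\le n+h$. Given an adapted frame and a value of $\log w_n$, define

$$\begin{aligned}\xi_\nu&=\log w_n+\alpha(\beta_j),&\eta_\nu&=-\alpha(\gamma_j)&&\text{if }\zeta_\nu=w_j,\\ \xi_\nu&=\alpha(\mu_k),&\eta_\nu&=-\alpha(\lambda_k)+\sum_{k'}\mathrm{lk}_{kk'}\,\alpha(\mu_{k'})&&\text{if }\zeta_\nu=m_k.\end{aligned}$$

Lemma 3 says that

$$\xi_\nu\equiv\log\zeta_\nu\pmod{\pi i\mathbb Z},\qquad 2\eta_\nu\equiv W_\nu\pmod{2\pi i\mathbb Z}.\tag{10}$$

For any two closed 1-forms, Riemann's bilinear relation reads

$$\int_{\partial N}\alpha\wedge\alpha'=\sum_\nu(\xi_\nu\eta'_\nu-\eta_\nu\xi'_\nu).\tag{11}$$

The linking terms cancel here by symmetry. The additive constants $\log w_n$, whatever their values, drop out because $\sum_j\gamma_j$ is null-homologous.

### 4.2 The key identity

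**Proposition 4.** *For every non-degenerate point $(w,m)$ and every adapted frame $f$ on $\partial N$,*

$$S(P_{w,m},f)\equiv\Psi+C\pmod{\pi^2\mathbb Z},\qquad\text{where}\quad\Psi=W-\sum_\nu(W_\nu-\eta_\nu)\,\xi_\nu,$$

*and the constant $C$ depends only on the diagram.*

We show in §4.4 that $C=0$.

*Proof.* We show that $S-\Psi$ is independent of the branch, the frame and the point.

*The branch.* Two branches of $\mathrm{Li}_2(z)$ differ by an element of $2\pi i\mathbb Z\log z+4\pi^2\mathbb Z$. So two branches of $W$ differ by $2\pi i\sum n_\nu\log\zeta_\nu$ modulo $4\pi^2\mathbb Z$, with $n_\nu\in\mathbb Z$. This changes $\Psi$ by $2\pi i\sum n_\nu(\log\zeta_\nu-\xi_\nu)$, which lies in $\pi^2\mathbb Z$ by (10).

*The frame.* Change the frame and the value of $\log w_n$. By (10), both $\xi'_\nu-\xi_\nu$ and $W_\nu-\eta_\nu-\eta'_\nu$ lie in $\pi i\mathbb Z$. So modulo $\pi^2\mathbb Z$,

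$$\Psi'-\Psi\equiv\sum_\nu\big[\eta'_\nu\xi'_\nu-\eta_\nu\xi_\nu-(\eta_\nu+\eta'_\nu)(\xi'_\nu-\xi_\nu)\big]=\sum_\nu(\xi_\nu\eta'_\nu-\eta_\nu\xi'_\nu).$$

By (11) and Lemma 2(2), this is $S'-S$.

*The point.* The non-degenerate points form a Zariski open subset of $(\mathbb C^*)^{n+h}$, so any two are joined by a smooth path of such points. Choose frames and branches smoothly along the path. By (10), $\dot W=\sum W_\nu\dot\xi_\nu$ and $\dot W_\nu=2\dot\eta_\nu$. Hence, by (11) and Lemma 2(1),

$$\dot\Psi=\sum_\nu(\eta_\nu\dot\xi_\nu-\xi_\nu\dot\eta_\nu)=-\int_{\partial N}\alpha\wedge\dot\alpha=\dot S.\qquad∎$$

### 4.3 Filling in

Assume the hypotheses of (c). The manifold $M_\kappa$ is the union of $N$, the handlebody $Z$ and the filling solid tori. The parallel lines $p$ and $q$ extend over the balls $Z_+$ and $Z_-$. The line $\ell$ extends over each solid torus, because the fundamental group of its boundary surjects onto its own. So all the added pieces are marked. Choose adapted frames by Lemma 1, as follows.

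- On $Z$, take any adapted frame. Then $\alpha(\gamma_j)=0$, since $\gamma_j$ bounds in $Z$.
- On a solid torus, $r_k\alpha(\mu_k)+s_k\alpha(\lambda_k)=0$. So $(\hat m_k-\alpha(\mu_k),\ \hat l_k-\alpha(\lambda_k))$ defines a $\pi i\mathbb Z$-valued cohomology class of the solid torus. Change the frame so that $\alpha(\mu_k)=\hat m_k$ and $\alpha(\lambda_k)=\hat l_k$.
- On an unfilled torus, the periods of $\alpha$ lie in $\pi i\mathbb Z$. Change the frame so that $\alpha=0$. Then $A$ is strictly upper triangular there.

These choices give an adapted frame $f$ on $\partial N$. By (4), the added pieces contribute nothing to the Chern–Simons integral. Thus

$$i\big(\mathrm{Vol}(\rho)+i\,\mathrm{CS}(\rho)\big)=S(P_{w,m},f)\equiv\Psi+C.$$

For $\zeta_\nu=w_j$ we have $\eta_\nu=0$ and $W_\nu\in2\pi i\mathbb Z$, so we may replace $\xi_\nu$ by $\log w_j$ in $\Psi$. For $\zeta_\nu=m_k$ we have $\xi_\nu=\hat m_k$, which is zero on unfilled tori. On filled tori,

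$$\eta_\nu=\frac{r_k}{s_k}\hat m_k+\sum_{k'}\mathrm{lk}_{kk'}\hat m_{k'}.$$

So $\Psi$ is congruent to the right side of (1). This proves (1) up to the constant $C$.

### 4.4 The constant is zero

Let $\theta$ be a closed 1-form on $M$ with $\theta(\mu_k)=1$ for all $k$. For small $t>0$, consider the flat connection

$$A=\begin{pmatrix}0&t\theta\\0&0\end{pmatrix}$$

on $M\times\mathbb C^2$. It is boundary-parabolic with nontrivial meridians. Its invariant is $0$, since $cs(A)=0$.

Write $\theta=d\phi_\pm$ on $Z_\pm$, and apply the proof of (b) with $m_k=1$ and

$$p=(1-t\phi_+,\,1)^{\mathsf T},\qquad q=(-t\phi_-,\,1)^{\mathsf T}.$$

Parallel transport preserves second coordinates, so these vectors are never eigenvectors of a meridian. We obtain non-degenerate solutions $w_j=1+c_jt$, with $c_j$ independent of $t$. By §4.3 with no torus filled,

$$0\equiv C+W-\sum_jw_j\frac{\partial W}{\partial w_j}\log w_j.$$

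Use principal branches and let $t\to0$. At every crossing $z_1,\dots,z_5\to1$, so $V\to\mathrm{Li}_2(1)-\pi^2/6=0$. Each of $1-z_1,\dots,1-z_5$ is a nonzero rational function of $t$, so $w_j\,\partial W/\partial w_j=O(|\log t|)$. Also $\log w_j=O(t)$. Hence $C\equiv0$, which completes the proof of the theorem. ∎

## 5. The linking term is necessary

Take the two-crossing diagram of the positive Hopf link. For $t>0$, put $m_1=m_2=e^t$, and at both crossings put

$$w_{00}=w_{11}=1,\qquad w_{01}=w_{10}=\cosh t.$$

Then $X_0=Y_0=\sinh t$, $X_1=Y_1=e^t\sinh t$ and $\Delta=\sinh^2t$. Every expression in (5) equals $1$, so this is a non-degenerate solution.

All of $z_1,\dots,z_5$ lie in $(0,1)$. With principal branches the logarithmic derivatives of $W$ are therefore real, and hence zero. So $W$ is constant in $t$, and letting $t\to0$ gives $W=0$.

The two meridians commute and are loxodromic, so the representation is diagonal and lifts to $\mathrm{SL}(2,\mathbb C)$. By Lemma 3, $l_1,l_2=\pm e^t$. Hence the representation factors through $M_{(-1,-1)}=S^1\times S^2$, and we may take $\hat m_k=\hat l_k=t$.

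Its invariant is $0$, because the flat bundle extends over $S^1\times D^3$. But $W_0=-2t^2$. The linking term in (1) supplies the missing $2t^2$.

In [Y1, §4.1] the term is lost in the sum of the "D-parts". There the products of meridian logarithms at crossings are all absorbed into changes of framing, which is valid only at self-crossings.

## 6. Agreement with the definitions in [Y1]

This section only compares definitions, and nothing above depends on it.

**The representation.** The lines $x,y,p_0,q_0,p_1,q_1$ are the vertices of Yoon's ideal octahedron. Indeed, the quadruples $(p_0,p_1,q_b,x)$, $(q_0,q_1,p_a,y)$ and $(p_0,p_1,q_0,q_1)$ have the five cross-ratios $z_1,\dots,z_5$. For example,

$$\frac{\langle p_1,q_0\rangle\langle p_0,x\rangle}{\langle p_0,q_0\rangle\langle p_1,x\rangle}=z_1.$$

The eight faces are the triples $(p,q,\ell)$ matched in §3.4. So our $\rho_{w,m}$ is his.

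**The invariant when there are cusps.** Let $U\subset G$ be the upper unipotent subgroup, and regard both groups as discrete. In [Zi, GTZ] the invariant is a homomorphism $H_3(G,U)\to\mathbb C/\pi^2\mathbb Z$, evaluated on the fundamental class. It extends the invariant of closed manifolds. It is also independent of the reduction to $U$ over the boundary [Zi, Theorem 6.10], so it is invariant under conjugation by diagonal matrices.

Our $S$ has the same properties. The group $H_3(G,U)$ equals the corresponding oriented bordism group, and $S$ is a bordism invariant by Stokes' theorem and (4). (Over a bordism, the $\mathrm{SL}(3,\mathbb C)$-frame extends away from finitely many points, each of which contributes a period.) Diagonal invariance follows from Lemma 2(2).

The difference of the two invariants is therefore a diagonally invariant homomorphism on $\ker(H_2(U)\to H_2(G))$. Conjugation by $z\mapsto2z$ acts trivially on $H_2(G)$ and multiplies $H_2(U)=\Lambda^2_{\mathbb Z}\mathbb C$ by $4$. So every element $3c=4c-c$ lies in this kernel and is killed by the difference. Since $\Lambda^2_{\mathbb Z}\mathbb C$ is divisible, the two invariants agree.

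## References

- [C1] J. Cho, *Optimistic limits of the colored Jones polynomials and the complex volumes of hyperbolic links*, J. Aust. Math. Soc. 100 (2016), 303–337.
- [C2] J. Cho, *Optimistic limit of the colored Jones polynomial and the existence of a solution*, Proc. Amer. Math. Soc. 144 (2016), 1803–1814.
- [CM] J. Cho and J. Murakami, *Optimistic limits of the colored Jones polynomials*, J. Korean Math. Soc. 50 (2013), 641–693.
- [DV] T. Dimofte and R. van der Veen, *A spectral perspective on Neumann–Zagier*, arXiv:1403.5215.
- [F] D. Freed, *Classical Chern–Simons theory, I*, Adv. Math. 113 (1995), 237–303.
- [FN] D. Freed and A. Neitzke, *3d spectral networks and classical Chern–Simons theory*, arXiv:2208.07420.
- [GTZ] S. Garoufalidis, D. Thurston and C. Zickert, *The complex volume of SL(n,ℂ)-representations of 3-manifolds*, Duke Math. J. 164 (2015), 2099–2160.
- [IK] A. Inoue and Y. Kabaya, *Quandle homology and complex volume*, Geom. Dedicata 171 (2014), 265–292.
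- [KK] P. Kirk and E. Klassen, *Chern–Simons invariants of 3-manifolds decomposed along tori and the circle bundle over the representation space of T²*, Comm. Math. Phys. 153 (1993), 521–557.
- [Ma] J. Marché, *Geometric interpretation of simplicial formulas for the Chern–Simons invariant*, Algebr. Geom. Topol. 12 (2012), 805–827.
- [MS1] C. McPhail-Snyder, *Surgery calculus for classical SL₂(ℂ) Chern–Simons theory*, arXiv:2210.09469.
- [MS2] C. McPhail-Snyder, *Octahedral coordinates from the Wirtinger presentation*, arXiv:2404.19155.
- [N] W. Neumann, *Extended Bloch group and the Cheeger–Chern–Simons class*, Geom. Topol. 8 (2004), 413–474.
- [NZ] W. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985), 307–332.
- [S] S. Sawabe, *On the potential function of the colored Jones polynomial with arbitrary colors*, arXiv:2207.00992.
- [Y1] S. Yoon, *On the potential functions for a link diagram*, arXiv:1810.09080. All references are to the arXiv text.
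- [Y2] S. Yoon, *The volume and Chern–Simons invariant of a Dehn-filled manifold*, arXiv:1801.08288.
- [Za] D. Zagier, *The dilogarithm function*, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3–65.
- [Zi] C. Zickert, *The volume and Chern–Simons invariant of a representation*, Duke Math. J. 150 (2009), 489–532.
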